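# Quasisplit Hecke algebras, symmetric spaces and a transversal Schubert cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Vogan attached to a symmetric pair $(G,K)$ with an involution $\sigma$ a module over a quasisplit Hecke algebra. They showed that Verdier duality on this module determines the traces of $\sigma$ on the local intersection cohomology of $K$-orbit closures in the flag manifold. We give a short proof that does not assume the case $\sigma=1$. It rests on one observation: through each point of the flag manifold passes a Schubert cell that is transversal to all $K$-orbits and is contracted to that point by a cocharacter of $K$. This also gives a closed formula for the duality operator. A sign missing from the original statement is supplied.

## Introduction

The characters of irreducible representations of a real reductive group are governed by the intersection cohomology of $K$-orbit closures in a flag manifold, which was determined in [LV1]. To decide which representations are unitary, the algorithm of [ALTV] needs in addition the traces of an involution $\sigma$ on this cohomology. In [LV2] Lusztig and Vogan showed that these traces are the coefficients of a canonical basis of a module $M$ over a Hecke algebra with unequal parameters.

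The difficult point is to control the eigenvalues of Frobenius on the stalks of Verdier duals and of intersection cohomology complexes. This is needed even to define the duality on $M$. In [LV2] it is obtained by adapting [LV1], where representation theory is used. Mars and Springer [MS] gave a geometric proof of those results of [LV1]. That route combines contracting slices, a classification of rank one configurations, and an induction starting from cuspidal local systems, which must be shown to be clean. See also [Vi], [SVW] and, for loop spaces, [CY].

Here the slice is replaced by a Schubert cell. Compactly supported cohomology of a Schubert cell is a stalk of a Hecke functor $\mathcal T_w$. As a result, *each stalk of the Verdier dual of an equivariant complex $L$ is dual to a stalk of some $\mathcal T_wL$*. Questions about duality thus become questions about Hecke functors, and these reduce to the cohomology of a rational curve. No classification, cuspidal objects, decomposition theorem or representation theory is needed.

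**0.1.** Let $G$ be a connected reductive group over $\mathbf k=\overline{\mathbf F}_p$, $p\neq2$, with commuting automorphisms $\theta,\sigma$ of square $1$. Let $K$ be a closed $\sigma$-stable subgroup of finite index in $G^\theta$. It has finitely many orbits on the variety $\mathcal B$ of Borel subgroups [Sp2]. Fix a prime $l\ne p$.

Let $\mathfrak D$ be the set of irreducible $K$-equivariant $\overline{\mathbf Q}_l$-local systems on orbits, taken up to isomorphism and extended by zero to $\mathcal B$. For $\mathcal L\in\mathfrak D$, let $\mathcal O_{\mathcal L}$ be its orbit and put $d(\mathcal L)=\dim\mathcal O_{\mathcal L}$. Let $\mathcal L^\sharp$ be the intersection cohomology complex of $\overline{\mathcal O}_{\mathcal L}$ that restricts to $\mathcal L$ in degree $0$. An equivariant sheaf $\mathcal S$ decomposes on each orbit $\mathcal O$ as
$$\mathcal S|_{\mathcal O}=\bigoplus_{\mathcal O_{\mathcal L}=\mathcal O}V_{\mathcal L}(\mathcal S)\otimes\mathcal L|_{\mathcal O}.$$

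Let $\mathfrak D^\sigma=\{\mathcal L\in\mathfrak D:\sigma^*\mathcal L\cong\mathcal L\}$. For each $\mathcal L\in\mathfrak D^\sigma$ fix one of the two isomorphisms $\alpha^{\mathcal L}:\sigma^*\mathcal L\to\mathcal L$ of square $1$. For $\mathcal L,\mathcal L'\in\mathfrak D^\sigma$, these choices make $\sigma$ act on $V_{\mathcal L'}(\mathcal L^{\sharp i})$, where $\mathcal L^{\sharp i}$ is the $i$-th cohomology sheaf. Put
$$P^\sigma_{\mathcal L',\mathcal L}=\sum_{h\ge0}\operatorname{tr}\big(\sigma,V_{\mathcal L'}(\mathcal L^{\sharp 2h})\big)u^h\in\mathbf Z[u].$$

Let $(W,S)$ be the Weyl group, with length function $\ell$. A $\sigma$-orbit $\omega\subset S$ generates a subgroup $W_\omega$ with longest element $w_\omega$. Let $\mathcal A=\mathbf Z[u,u^{-1}]$. The quasisplit Hecke algebra $\mathbf H$ (see [L, §16]) has $\mathcal A$-basis $T_w$ $(w\in W^\sigma)$, unit $T_1$, and defining relations
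$$T_wT_{w'}=T_{ww'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad (T_{w_\omega}+1)(T_{w_\omega}-u^{\ell(w_\omega)})=0.$$
It is generated over $\mathcal A$ by the $T_{w_\omega}$. Its bar involution is the ring automorphism with $\bar u=u^{-1}$ and $\overline{T_{w_\omega}+1}=u^{-\ell(w_\omega)}(T_{w_\omega}+1)$.

Let $M$ be the free $\mathcal A$-module with basis $a_{\mathcal L}$ $(\mathcal L\in\mathfrak D^\sigma)$. The main theorem of [LV2], contained in 4.2, 4.7, 4.8 and Theorem 5.2 of that paper, has three parts.

(a) *Convolution makes $M$ an $\mathbf H$-module* (Theorem 3.3 below).

(b) *Verdier duality induces an involution $\mathbf D$ of $M$ with $\mathbf D(h\xi)=\bar h\,\mathbf D\xi$* (Theorem 4.3).

(c) *The elements $\sum_{\mathcal L'}P^\sigma_{\mathcal L',\mathcal L}a_{\mathcal L'}$ are characterized by self-duality, triangularity and a bound on degrees* (Theorem 5.2).

The self-duality in (c) involves a sign $\epsilon_{\mathcal L}$ that is absent from [LV2] and can be $-1$ (see 6.2). We prove (c) with this sign. We also prove that the statement of [LV2] holds exactly as written once $\mathbf D$ is multiplied by $-1$ on a certain $\mathbf H$-stable direct summand of $M$.

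The geometry is in §1, and its consequences for Frobenius eigenvalues are in §2. Parts (a), (b), (c) are deduced in §§3, 4, 5. The explicit tables of [LV2, §7] are neither used nor rederived.

**0.2.** Several ideas below come from earlier work.

- Proving pointwise purity by contraction goes back to [KL2] and [Sp1]. For symmetric pairs it is done in [MS], with a cocharacter of the kind used in 1.2.
- Our formula for $\mathbf D$ is an analogue of the description of $R$-polynomials by intersections of opposite cells in [KL1]. The uniqueness argument in 5.2 is also from [KL1].
- The trace functions in 3.2 are those of [LV2, §6], where 3.2(b) is obtained for connected $K$ and expected in general. The Hecke relations on functions go back to [Iw].

**0.3. Notation and general facts.** A *complex* is an object of the bounded $K$-equivariant derived category of constructible $\overline{\mathbf Q}_l$-sheaves on $\mathcal B$. We write $L^i$ for its cohomology sheaves, $L^i_B$ for their stalks and $DL$ for its Verdier dual. Functors are derived. If $F$ is a Frobenius map of $G$ preserving $K$, an *$F$-complex* is a complex with an isomorphism $F^*L\to L$. Frobenius over $\mathbf F_q$ acts on $\overline{\mathbf Q}_l(1)$ by $q^{-1}$.

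Let $\mathfrak O_w\subset\mathcal B\times\mathcal B$ be the $G$-orbit indexed by $w\in W$, with projections $p_1,p_2$ to $\mathcal B$. Put $\mathcal T_w=p_{1!}p_2^*$. By base change,
$$(\mathcal T_wL)^i_B=H^i_c\big(\{B':(B,B')\in\mathfrak O_w\},L\big),$$
and $\mathcal T_w\mathcal T_{w'}\cong\mathcal T_{ww'}$ when the lengths add.

Besides the six operations and Grothendieck's trace formula, we use two general facts about sheaves.

(a) *Contraction* ([Sp1], [Br, Lemma 6]). Let $\mathbf G_m$ act linearly on a vector space $E$, with weights all positive or all negative. For a $\mathbf G_m$-equivariant complex $L$ on $E$, the restriction map $H^i(E,L)\to L^i_0$ is bijective.

(b) *Weights* (Deligne and Gabber, [BBD, 5.1.14, 5.3.2]). Let $\mathcal E^\sharp$ be the intersection cohomology complex of a variety over $\mathbf F_q$ with coefficients in a local system $\mathcal E$ that is pure of weight $0$ and placed in degree $0$. Let $Y$ be a locally closed subvariety defined over $\mathbf F_{q^n}$, possibly a point. Then the eigenvalues of Frobenius over $\mathbf F_{q^n}$ on $H^i_c(Y,\mathcal E^\sharp)$ have absolute value at most $q^{ni/2}$.

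## 1. A transversal Schubert cell

**1.1.** We first recall some standard structure theory (compare [Sp2]).

(a) *Each $B\in\mathcal B$ contains a $\theta$-stable maximal torus $T$, unique up to conjugation by $K\cap B$. The inclusion $K\cap T\subset K\cap B$ induces an isomorphism of component groups, and these are elementary abelian $2$-groups.*

Indeed, $\theta$ is semisimple because $p\ne2$. So the connected solvable group $B\cap\theta B$ has a $\theta$-stable maximal torus $T$ [St, 7.5], which is maximal in $G$. Let $N$ be the unipotent radical of $B\cap\theta B$. Every maximal torus of $B\cap\theta B$ is $vTv^{-1}$ for a unique $v\in N$, and it is $\theta$-stable exactly when $v\in N^\theta$. The group $N^\theta$ is connected [Bo, 9.3], hence contained in $K$. Thus $K\cap B=(K\cap T)\ltimes N^\theta$. Finally, the square of any element of $K\cap T$ lies in the connected subgroup $\{x\theta(x):x\in T\}$ of $K\cap T$. This gives (a).

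In particular, the elements of $\mathfrak D$ on the orbit of $B$ have rank one. They correspond to the characters $K\cap T\to\{\pm1\}$.

**1.2.** Fix $B\supset T$ as in 1.1. Let $R\supset R^+$ be the roots of $T$ in $G$ and in $B$. Let $\mu$ be the sum of the positive coroots, and put
$$\lambda=\mu+\theta\mu.$$
This cocharacter is fixed by $\theta$, so it takes values in $(G^\theta)^0\subset K$. The set
$$R^\dagger=\{\alpha\in R:\langle\alpha,\lambda\rangle<0\}\cup\{\alpha\in R^+:\langle\alpha,\lambda\rangle=0\}$$
is a positive system, since it consists of the roots positive on $\mu-n\lambda$ for large $n$. Let $B^\dagger\supset T$ be the corresponding Borel subgroup. Define $w\in W$ by $(B^\dagger,B)\in\mathfrak O_w$, and put
$$C=\{B':(B^\dagger,B')\in\mathfrak O_w\},\qquad c=\dim\mathcal B-\ell(w).$$
Thus $C$ is the $B^\dagger$-orbit of $B$, and $c$ is its codimension. As a $T$-variety, $C$ is the product of the root subgroups indexed by $R^\dagger\setminus R^+$. Therefore:

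(a) *$C$ is an affine space with origin $B$, on which $\lambda$ acts linearly with negative weights.*

Suppose that a Frobenius map of $G$ commutes with $\theta$ and preserves $B$ and $T$. The induced automorphism of $R$ preserves $R^+$ and commutes with $\theta$, so it preserves $R^\dagger$. Hence the Frobenius map preserves $B^\dagger$, $w$ and $C$.

**Lemma 1.3.** *The action map $a:K\times C\to\mathcal B$ is smooth.*

For smoothness at $(1,B)$ it suffices to show that $\mathfrak g=\mathfrak k+\mathfrak b+\mathfrak b^\dagger$, where gothic letters denote Lie algebras and $\mathfrak k=\mathfrak g^\theta$ [Bo, 9.1]. Let $\alpha$ be a negative root and $x\in\mathfrak g_\alpha$. If $\theta\alpha$ is positive, then $x=(x+\theta x)-\theta x\in\mathfrak k+\mathfrak b$. If $\theta\alpha$ is negative, then $\langle\alpha,\lambda\rangle=\langle\alpha,\mu\rangle+\langle\theta\alpha,\mu\rangle<0$, so $x\in\mathfrak b^\dagger$.

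The smooth locus of $a$ is stable under left translation by $K$ and under $(k,B')\mapsto(k\lambda(t)^{-1},\lambda(t)\cdot B')$. So it has the form $K\times C'$, where $C'$ is a $\lambda$-stable open neighbourhood of $B$ in $C$. By 1.2(a), $C'=C$. ∎

**Proposition 1.4.** *For every complex $L$ there is a canonical isomorphism*
$$(DL)^i_B\;\cong\;H_c^{-i-2c}(C,L)^*(c)\;=\;\big((\mathcal T_wL)^{-i-2c}_{B^\dagger}\big)^*(c).$$
*It commutes with $F$ whenever $L$ is an $F$-complex and $F$ commutes with $\theta$ and preserves $B$ and $T$.*

Let $\iota:C\to\mathcal B$ be the inclusion, $\mathrm{pr}:K\times C\to C$ the projection, and $e$ its section $B'\mapsto(1,B')$. Equivariance gives $a^*L\cong\mathrm{pr}^*\iota^*L$. The maps $a$ and $\mathrm{pr}$ are smooth, of relative dimensions $\dim K-c$ and $\dim K$. Hence $a^!L\cong\mathrm{pr}^!\iota^*L[-2c](-c)$. Applying $e^!$ gives
$$\iota^!L\cong\iota^*L[-2c](-c).$$
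Since $\lambda$ takes values in $K$, the complex $\iota^*DL=D\iota^!L$ is $\mathbf G_m$-equivariant. By 1.2(a), 0.3(a) and Verdier duality on $C$,
$$(DL)^i_B\cong H^i(C,D\iota^!L)\cong H_c^{-i}(C,\iota^!L)^*\cong H_c^{-i-2c}(C,L)^*(c).$$
For $F$ as in the statement, the point $B$ and the maps $\iota,a,\mathrm{pr},e$ are rational. So each of these isomorphisms commutes with $F$. ∎

## 2. Eigenvalues of Frobenius

**2.1.** All our data are defined over a finite field. So there is a split Frobenius map $\phi$ of $G$, over some $\mathbf F_q$, that commutes with $\theta$ and $\sigma$ and preserves $K$. Choose a point $B_{\mathcal O}$ in each orbit $\mathcal O$. After replacing $\phi$ by a power, we may assume that:

- $\phi$ fixes each $B_{\mathcal O}$;
- $\phi$ acts trivially on the component group of each $K\cap B_{\mathcal O}$;
- $\sigma B_{\mathcal O}\in K^\phi\cdot B_{\mathcal O}$ whenever $\sigma\mathcal O=\mathcal O$.

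Each $\mathcal L\in\mathfrak D$ on $\mathcal O$ then has a unique $\phi$-structure $t^{\mathcal L}$ that is the identity on the stalk at $B_{\mathcal O}$. This makes $\mathcal L$ and $\mathcal L^\sharp$ into $\phi$-complexes. On $\mathcal O$, the square $\mathcal L\otimes\mathcal L$ is the constant sheaf with its trivial $\phi$-structure. So $\mathcal L|_{\mathcal O}$ is pure of weight $0$, and

(a) $D\mathcal L^\sharp\cong\mathcal L^\sharp[2d](d)$ *as $\phi$-complexes, where $d=d(\mathcal L)$.*

Call a finite-dimensional vector space with an action of a power of $\phi$ *Tate* if, for all sufficiently divisible $n$, the eigenvalues of $\phi^n$ on it are integral powers of $q^n$. This property passes to subquotients, extensions, tensor products, duals and Tate twists. Call a $\phi$-complex *Tate* if all its stalks $L^i_B$ are Tate. Every $\mathcal L\in\mathfrak D$ is Tate.

**Lemma 2.2.** *If $L$ is Tate, then so are $\mathcal T_wL$ $(w\in W)$ and $DL$.*

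By 1.4 it is enough to treat $\mathcal T_w$. Using a reduced expression, we may take $w=s\in S$. The stalks of $\mathcal T_sL$ at $B$ are the groups $H^j_c(X\setminus\{B\},L)$, where $X\cong\mathbf P^1$ is the set of Borel subgroups of the parabolic subgroup $P\supset B$ of type $s$.

An element of $K$ that carries one point of $X$ to another lies in $P$. So $H=(K\cap P)^0$ has finitely many orbits on $X$, and one of them, $Y=H\cdot y$, is open. The sets $Y$ and $X\setminus\{B\}$ differ by finitely many points. It therefore suffices to show that each $H^j_c(Y,L^i)$ is Tate.

Let $H_y$ be the stabilizer of $y$ and put $\tilde Y=H/H_y^0$. The map $\tilde Y\to Y$ is a finite Galois covering followed by a universal homeomorphism, and the equivariant sheaf $L^i$ becomes constant on $\tilde Y$. Hence $H^j_c(Y,L^i)$ embeds in
$$H^j_c(\tilde Y,\overline{\mathbf Q}_l)\otimes L^i_y,$$
compatibly with a power of $\phi$. The smooth curve $\tilde Y$ is dominated by $H$, which is unirational [Bo, 18.2]. By Lüroth's theorem, $\tilde Y$ is an open subset of $\mathbf P^1$, so its compactly supported cohomology is Tate. ∎

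**Proposition 2.3.** *Let $\mathcal L\in\mathfrak D$ and $B\in\mathcal B$. Then $\mathcal L^{\sharp i}_B=0$ for odd $i$. For sufficiently divisible $n$, every eigenvalue of $\phi^n$ on $\mathcal L^{\sharp2h}_B$ equals $q^{nh}$.*

Put $d=d(\mathcal L)$, and let $j_r$ be the open inclusion of the union of the orbits of dimension $>r$. Deligne's construction [BBD, 2.1.11] obtains $\mathcal L^\sharp$ from $\mathcal L$ by applying $\tau_{<d-r}\,j_{r*}j_r^*$ for $r=d-1,\dots,0$ in turn. Truncation and $j_{r!}j_r^*$ clearly preserve Tate complexes, and $j_{r*}j_r^*=Dj_{r!}j_r^*D$. By 2.2, $\mathcal L^\sharp$ is Tate.

Choose $T,C,c$ for $B$ as in 1.2, and let $n$ be sufficiently divisible. Any eigenvalue of $\phi^n$ on $\mathcal L^{\sharp i}_B$ has the form $q^{ne}$ with $e\in\mathbf Z$. By 0.3(b) for the point $B$, we have $2e\le i$. On the other hand, 1.4 and 2.1(a) give
$$\mathcal L^{\sharp i}_B\cong H_c^{2d-2c-i}(C,\mathcal L^\sharp)^*(c-d).$$
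So $q^{n(d-c-e)}$ is an eigenvalue on $H_c^{2d-2c-i}(C,\mathcal L^\sharp)$. By 0.3(b) for $C$, we have $2e\ge i$. Thus $i=2e$. ∎

**2.4.** Among the spaces
$$V_{\mathcal L'}((\mathcal T_w\mathcal L)^i),\qquad V_{\mathcal L'}((D\mathcal L)^i),\qquad V_{\mathcal L'}(\mathcal L^{\sharp i})\qquad(\mathcal L,\mathcal L'\in\mathfrak D,\ w\in W,\ i\in\mathbf Z)$$
only finitely many are nonzero. Each is a $\phi$-stable summand of a stalk at some $B_{\mathcal O}$, hence is Tate. We replace $\phi$, for the last time, by any sufficiently divisible power. Then:

(a) *The eigenvalues of $\phi$ on these spaces are integral powers of $q$. On $V_{\mathcal L'}(\mathcal L^{\sharp2h})$ they all equal $q^h$.*

## 3. $M$ as an $\mathbf H$-module

**3.1.** Put $\psi=\sigma\phi$. This is a Frobenius map over $\mathbf F_q$, with $\psi^2=\phi^2$.

Let $\mathcal L\in\mathfrak D^\sigma$ have orbit $\mathcal O$. The map $t^{\mathcal L}$ is the identity at all points of $K^\phi\cdot B_{\mathcal O}$, in particular at $\sigma B_{\mathcal O}$. Comparing stalks at $B_{\mathcal O}$ shows that $t^{\mathcal L}$ commutes with $\alpha^{\mathcal L}$. Their composite makes $\mathcal L$ and $\mathcal L^\sharp$ into $\psi$-complexes.

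The $K$-invariant sections of $\mathcal L\otimes\mathcal L$ over $\mathcal O$ form a line. On it $\phi$ acts trivially, and $\sigma$ acts by a sign $\epsilon_{\mathcal L}$ that does not depend on the choice of $\alpha^{\mathcal L}$. Consequently:

(a) *The isomorphism 2.1(a) respects $\psi$-structures after one of them is multiplied by $\epsilon_{\mathcal L}$.*

Let $\epsilon$ be the $\mathcal A$-linear involution of $M$ given by $a_{\mathcal L}\mapsto\epsilon_{\mathcal L}a_{\mathcal L}$.

Call a $\phi^2$-complex $L$ *admissible* if the eigenvalues of $\phi^2$ on all $V_{\mathcal L}(L^i)$, $\mathcal L\in\mathfrak D$, are integral powers of $q^2$. A $\psi$-complex is admissible if its underlying $\phi^2$-complex is.

(b) *The functors $\mathcal T_w$ $(w\in W)$ and $D$ preserve admissible $\phi^2$-complexes.*

To see this, truncate $L$, filter by orbits, and put $\phi^2$ in triangular form on the multiplicity spaces. This exhibits $L$ as an iterated extension of complexes $\mathcal L[i](e)$, and 2.4(a) applies to those.

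Let $L$ be an admissible $\psi$-complex. For $\mathcal L\in\mathfrak D^\sigma$, the eigenvalues of $\psi$ on $V_{\mathcal L}(L^i)$ have the form $\pm q^e$. Replace each by $\pm u^e$ and add them with multiplicity, obtaining $f_{\mathcal L,i}\in\mathcal A$. Define
$$[L]=\sum_{\mathcal L\in\mathfrak D^\sigma}\sum_i(-1)^if_{\mathcal L,i}\,a_{\mathcal L}\in M.$$
We have $[\mathcal L]=a_{\mathcal L}$ and $[L(-1)]=u[L]$, so these classes generate $M$ as a group. Write $\langle\xi:\mathcal L\rangle\in\mathcal A$ for the coefficient of $a_{\mathcal L}$ in $\xi\in M$.

The admissible $\psi$-sheaves form the category $\mathcal C$ of [LV2, 2.1], and $L\mapsto[L]$ is the map from its Grothendieck group onto the module $M$ of [LV2, 2.3]. So the operators constructed below are the ones defined there.

**3.2.** Consider the elements $F=k\psi^n$ of $K\rtimes\langle\psi\rangle$ with $k\in K$ and $n\geq1$ odd. By Lang's theorem, each acts on $G$ as a Frobenius map over $\mathbf F_{q^n}$. It commutes with $\theta$ and acts on $W$ and $\mathfrak D$ as $\sigma$ does. By equivariance, every $\psi$-complex is an $F$-complex.

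For $\xi\in M$ define a function on $\mathcal B^F$ by
$$\chi_F(\xi)(B)=\sum_{\mathcal L\in\mathfrak D^\sigma}\langle\xi:\mathcal L\rangle|_{u=q^n}\operatorname{tr}(F,\mathcal L_B).$$
These functions have three properties.

(a) *For an admissible $\psi$-complex $L$, we have $\chi_F([L])(B)=\sum_i(-1)^i\operatorname{tr}(F,L^i_B)$.*

Indeed, $F$ permutes the summands $V_{\mathcal L}(L^i)\otimes\mathcal L_B$ of $L^i_B$, and those with $\mathcal L\notin\mathfrak D^\sigma$ contribute nothing to the trace. On the others $F$ acts as $\psi^n\otimes F$, and $(\pm q^e)^n=\pm q^{ne}$ because $n$ is odd.

(b) *If $\chi_F(\xi)=0$ for all $F$, then $\xi=0$.*

Fix an odd $n$ and a point $B$ of a $\sigma$-stable orbit. Some $F=k\psi^n$ fixes $B$, and then so does $xF$ for every $x\in K\cap B$. As $\mathcal L\in\mathfrak D^\sigma$ runs over the local systems on this orbit, the functions $x\mapsto\operatorname{tr}(xF,\mathcal L_B)$ are nonzero multiples of distinct characters of $K\cap B$. They are therefore linearly independent. So each $\langle\xi:\mathcal L\rangle$ vanishes at $u=q^n$ for all odd $n$, and is zero.

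(c) *The values of $\chi_F(\xi)$ lie in $\mathbf Q(\sqrt{-1})$, and the nontrivial automorphism of this field carries $\chi_F(\xi)$ to $\chi_F(\epsilon\xi)$.*

This holds because $\operatorname{tr}(F,\mathcal L_B)^2=\epsilon_{\mathcal L}^n=\epsilon_{\mathcal L}$ for $B\in\mathcal O_{\mathcal L}^F$.

**Theorem 3.3.** *The $\mathcal A$-module $M$ has a unique $\mathbf H$-module structure such that $T_w[L]=[\mathcal T_wL]$ for all $w\in W^\sigma$ and all admissible $\psi$-complexes $L$. The action commutes with $\epsilon$.*

Define $\mathcal A$-linear operators on $M$ by $T_wa_{\mathcal L}=[\mathcal T_w\mathcal L]$. For a function $f$ on $\mathcal B^F$, put
$$(T_{w,F}f)(B)=\sum_{B'\in\mathcal B^F,\ (B,B')\in\mathfrak O_w}f(B').$$
The trace formula and 3.2(a) give $\chi_F([\mathcal T_wL])=T_{w,F}\,\chi_F([L])$. Taking $L=\mathcal L$ and using linearity, we get $\chi_F(T_w\xi)=T_{w,F}\,\chi_F(\xi)$ for all $\xi$. Now 3.2(b) shows that $T_w[L]=[\mathcal T_wL]$ for all $L$. Since $T_{w,F}$ is an integer matrix, 3.2(b) and 3.2(c) show that $T_w$ commutes with $\epsilon$.

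By 3.2(b), it remains to check the relations of $\mathbf H$, with $u=q^n$, for the operators $T_{w,F}$. If the lengths of $w$ and $w'$ add, then $\mathfrak O_w\times_{\mathcal B}\mathfrak O_{w'}\cong\mathfrak O_{ww'}$. This gives the first relation.

For the second, put $m=\ell(w_\omega)$, and let $\pi$ be the projection from $\mathcal B$ to the variety of parabolic subgroups of type $\omega$. Two points of $\mathcal B^F$ have relative position in $W^\sigma$, and $W^\sigma\cap W_\omega=\{1,w_\omega\}$. So $T_{w_\omega,F}+1$ is summation over the fibres of $\pi|_{\mathcal B^F}$. Each nonempty fibre consists of one point together with the $q^{nm}$ rational points of a Schubert cell. Hence
$$(T_{w_\omega,F}+1)^2=(1+q^{nm})(T_{w_\omega,F}+1),$$
which is the second relation. ∎

**3.4.** Let $L$ be an admissible $\psi$-complex. As a $\phi^2$-complex, $\pi^*\pi_!L$ is an iterated extension of the $\mathcal T_yL$ with $y\in W_\omega$, so it is admissible. The trace formula, 3.2(b) and the description of $T_{w_\omega,F}+1$ just given yield
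$$[\pi^*\pi_!L]=(T_{w_\omega}+1)[L].\tag{a}$$

## 4. The bar operator

**4.1.** Let $\mathcal L\in\mathfrak D^\sigma$. Choose $B\in\mathcal O_{\mathcal L}$, and let $T,B^\dagger,w,c$ be as in 1.2. The group $K\cap T$ acts on $\mathcal L_B$ by a character $\zeta$ with values $\pm1$. By 1.1(a) for $B^\dagger$, there is a unique $\mathcal L^\dagger\in\mathfrak D$ on the orbit of $B^\dagger$ such that $K\cap T$ acts on $\mathcal L^\dagger_{B^\dagger}$ by $\zeta$.

By 1.1(a), the pairs $(\psi B,\psi T)$ and $(B,T)$ are conjugate under $K$. So some $F=k\psi$ preserves $B$ and $T$, and hence also $B^\dagger$ and $w$. It fixes $\zeta$ because $\mathcal L\in\mathfrak D^\sigma$. It follows that $w\in W^\sigma$ and $\mathcal L^\dagger\in\mathfrak D^\sigma$. Put
$$\eta=\operatorname{tr}(F,\mathcal L_B)\operatorname{tr}(F,\mathcal L^\dagger_{B^\dagger}).$$
As in 3.2(c), we have $\eta^2=\epsilon_{\mathcal L}\epsilon_{\mathcal L^\dagger}$.

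**Proposition 4.2.** *We have $\eta=\pm1$ and $\epsilon_{\mathcal L^\dagger}=\epsilon_{\mathcal L}$. For every admissible $\psi$-complex $L$,*
$$\langle[DL]:\mathcal L\rangle=\eta\,u^{-c}\,\overline{\langle T_w[L]:\mathcal L^\dagger\rangle}.$$

The isomorphism 1.4 commutes with $xF$ for all $x\in K\cap T$, hence with $F$ and with $K\cap T$. Since $\zeta=\zeta^{-1}$, its $\zeta$-isotypic part is
$$V_{\mathcal L}((DL)^i)\otimes\mathcal L_B\;\cong\;\Big(V_{\mathcal L^\dagger}((\mathcal T_wL)^{-i-2c})\otimes\mathcal L^\dagger_{B^\dagger}\Big)^*(c).$$
So the eigenvalues of $\psi$ on the multiplicity space on the left are the numbers $\eta^{-1}q^{-c}\gamma^{-1}$, where $\gamma$ runs through the eigenvalues on the one on the right.

By 3.1(b), both sets of eigenvalues lie in $\pm q^{\mathbf Z}$. They are nonempty for $L=\mathcal L$ and $i=-2d(\mathcal L)$. The root of unity $\eta$ is therefore $\pm1$, and so $\epsilon_{\mathcal L^\dagger}=\epsilon_{\mathcal L}$. Taking the alternating sum over $i$ gives the formula. ∎

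**Theorem 4.3.** *There is a unique additive map $\mathbf D:M\to M$ such that $\mathbf D[L]=[DL]$ for all admissible $\psi$-complexes $L$. In the notation of 4.1, it is given by*
$$\langle\mathbf D\xi:\mathcal L\rangle=\eta\,u^{-c}\,\overline{\langle T_w\xi:\mathcal L^\dagger\rangle}.\tag{a}$$
*It satisfies $\mathbf D^2=1$, $\mathbf D\epsilon=\epsilon\mathbf D$, and $\mathbf D(h\xi)=\bar h\,\mathbf D\xi$ for $h\in\mathbf H$ and $\xi\in M$.*

Define $\mathbf D$ by (a). Then $\mathbf D[L]=[DL]$ by 4.2. Since the classes $[L]$ generate $M$, this property determines $\mathbf D$ and gives $\mathbf D^2=1$. Formula (a) shows that $\mathbf D(u\xi)=u^{-1}\mathbf D\xi$. It also shows that $\mathbf D$ commutes with $\epsilon$, because $T_w$ does and $\epsilon_{\mathcal L^\dagger}=\epsilon_{\mathcal L}$.

The map $\pi$ of 3.4 is proper and smooth of relative dimension $m$. Hence $D\pi^*\pi_!L\cong\pi^*\pi_!DL[2m](m)$. By 3.4(a),
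$$\mathbf D\circ(T_{w_\omega}+1)=u^{-m}(T_{w_\omega}+1)\circ\mathbf D.$$
Thus $\mathbf D(h\xi)=\bar h\,\mathbf D\xi$ holds for a set of ring generators $h$ of $\mathbf H$, and so for all $h$. ∎

Formula (a) reads off $\mathbf D$ from the Hecke action. It can be used in place of the recursion of [LV2, §8].

## 5. The elements $\mathfrak A_{\mathcal L}$

**5.1.** For $\mathcal L,\mathcal L'\in\mathfrak D^\sigma$, write $\mathcal L'\prec\mathcal L$ if $\mathcal O_{\mathcal L'}\subset\overline{\mathcal O}_{\mathcal L}\setminus\mathcal O_{\mathcal L}$. The complex $D\mathcal L$ is supported on $\overline{\mathcal O}_{\mathcal L}$ and agrees with $D\mathcal L^\sharp$ on $\mathcal O_{\mathcal L}$. By 3.1(a),
$$\mathbf Da_{\mathcal L}\in\epsilon_{\mathcal L}u^{-d(\mathcal L)}a_{\mathcal L}+\sum_{\mathcal L'\prec\mathcal L}\mathcal A\,a_{\mathcal L'}.\tag{a}$$

**Theorem 5.2.** *Let $\mathcal L\in\mathfrak D^\sigma$ and $d=d(\mathcal L)$. Then $\mathfrak A_{\mathcal L}=\sum_{\mathcal L'\in\mathfrak D^\sigma}P^\sigma_{\mathcal L',\mathcal L}\,a_{\mathcal L'}$ is the only element $\xi\in M$ such that*

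(a) $\mathbf D\xi=\epsilon_{\mathcal L}u^{-d}\xi$;

(b) $\xi=a_{\mathcal L}+\sum_{\mathcal L'\prec\mathcal L}x_{\mathcal L'}a_{\mathcal L'}$, *where $x_{\mathcal L'}\in\mathbf Z[u]$ and $\deg x_{\mathcal L'}\le(d-d(\mathcal L')-1)/2$.*

*Moreover, $\mathbf D'=\epsilon\mathbf D$ is an involution with $\mathbf D'(h\xi)=\bar h\,\mathbf D'\xi$, and the characterization remains true if (a) is replaced by*

(a′) $\mathbf D'\xi=u^{-d}\xi$.

By 2.3 and 2.4(a), $\mathcal L^\sharp$ is admissible and has no odd cohomology. On $V_{\mathcal L'}(\mathcal L^{\sharp2h})$, the operator $\psi$ is the product of two commuting operators: the involution $\sigma$, and $\phi$, whose only eigenvalue is $q^h$. Hence
$$[\mathcal L^\sharp]=\mathfrak A_{\mathcal L}.$$
Now (a) follows from 3.1(a), and (b) follows from the support conditions that define $\mathcal L^\sharp$.

For uniqueness, suppose that two solutions have a nonzero difference $\delta$. Choose $\mathcal L'$ with $x=\langle\delta:\mathcal L'\rangle\ne0$ and with $d'=d(\mathcal L')$ maximal. By (a) and 5.1(a),
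$$x(u)=\pm u^{d-d'}x(u^{-1}).$$
By (b), every exponent on the left is less than $(d-d')/2$, and every exponent on the right is greater. This is a contradiction. The argument does not depend on the sign, so it also gives uniqueness under (a′).

Finally, $\epsilon$ commutes with $\mathbf H$ and $\mathbf D$, which gives the stated properties of $\mathbf D'$. It also shows that $\epsilon_{\mathcal L}\,\epsilon(\mathfrak A_{\mathcal L})$ satisfies (a) and (b). By uniqueness, $\epsilon(\mathfrak A_{\mathcal L})=\epsilon_{\mathcal L}\mathfrak A_{\mathcal L}$. Applying $\epsilon$ to (a) now gives (a′). ∎

Conditions (a′) and (b) are those of [LV2, Theorem 5.2], with $\mathbf D'$ in place of $\mathbf D$. The two operators coincide when all $\epsilon_{\mathcal L}$ equal $1$. We have $\epsilon_{\mathcal L}=1$ if $\mathcal L$ is the trivial equivariant local system, or if $\sigma$ fixes a point of $\mathcal O_{\mathcal L}$.

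## 6. Examples

**6.1. The diagonal case.** Take the group $G\times G$, with $\theta$ exchanging the factors and with second involution $\sigma\times\sigma$. Then $M$ has a basis $a_w$ $(w\in W^\sigma)$ given by the constant sheaves on the $\mathfrak O_w$, and $\epsilon=1$.

Convolution in the first factor gives $T_wa_1=a_w$. So $h\mapsto ha_1$ identifies the algebra $\mathbf H$ of $(G,\sigma)$ with $M$, and multiplication with convolution. Since $\mathbf Da_1=u^{-\dim\mathcal B}a_1$, Theorem 4.3 identifies $\mathbf D$ with $h\mapsto u^{-\dim\mathcal B}\bar h$. Theorem 5.2 then specializes to [LV2, Theorem 5.4].

**6.2. Type $A_1$.** Let $G=SL(2)$, $g=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$ and $\theta=\operatorname{Ad}(g)$. Then $K$ is the diagonal torus, and its orbits on $\mathbf P^1$ are $\{0\}$, $\{\infty\}$ and $\mathbf k^*$. For $B=0$ we get $B^\dagger=\infty$, $C=\mathbf k$, $w=s$ and $c=0$.

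First let $\sigma=1$, with all $\alpha^{\mathcal L}=1$. Let $a$ be the class of the constant sheaf on $\mathbf k^*$. Counting the points of $\mathbf k^*$ shows that $a_\infty$ has coefficient $u-1$ in $T_sa$. By 4.3(a), $a_0$ has coefficient $u^{-1}-1$ in $\mathbf Da$. This agrees with $\mathbf D(a+a_0+a_\infty)=u^{-1}(a+a_0+a_\infty)$.

Now let $\sigma=\theta$. Let $\mathcal L$ be the local system on $\mathbf k^*$ on which $-1\in K$ acts by $-1$. It lies in $\mathfrak D^\sigma$, and $\alpha^{\mathcal L}$ makes it equivariant for $K\times\{1,\sigma\}$. The element $g\sigma$ fixes every point of $\mathbf P^1$, and its square is $-1\in K$. So it acts on $\mathcal L$ by a square root of $-1$, and on $\mathcal L\otimes\mathcal L$ by $-1$.

Thus $\epsilon_{\mathcal L}=-1$, and $a_{\mathcal L}$ has coefficient $-u^{-1}$ in $\mathbf D\mathfrak A_{\mathcal L}$. The sign in 5.2(a) therefore cannot be dropped. Elements of order four of this kind also appear in the discussion of extended parameters in [AV, §1].
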